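# Sharp thresholds for shotgun assembly of random graphs at every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp threshold for reconstructing $G(n,p)$ from its rooted $r$-neighbourhoods, for every radius $1\le r=o(\log n)$. The threshold was previously known up to polylogarithmic factors for $r\le2$ and up to constant factors for $r\ge3$. For $r=1,2$ we also find the limiting probability of reconstruction throughout the critical window. The main tool is a rigidity theorem: any reassembly into another typical graph must keep every edge that lies on a small fixed fraction of the expected number of $(2r+1)$-cycles.

## 1. Introduction

Let $B_r(v)$ be the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$ and otherwise unlabelled. The *deck* of a graph is the multiset of these balls. A graph is *$r$-reconstructible* if every graph with the same deck is isomorphic to it. Mossel and Ross [MR] asked for which $p$ and $r$ the random graph $G\sim G(n,p)$ is $r$-reconstructible with high probability (whp). We write $d=np$.

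### Previous results

For constant $d$, Ding, Jiang and Ma [DJM] found the sharp threshold radius, which has order $\log n$. No sharp threshold was known for any smaller radius.

If $p=o(n^{-1-1/(2r)})$, every component fits inside a ball and reconstruction is easy [JKRS]. For $p=\omega(n^{-1-1/(2r)})$, the best bounds improve on [MR, GM] and are due to Huang and Tikhomirov [HT], Johnston, Kronenberg, Roberts and Scott [JKRS], and Chen [Ch]. Below, $c,c_0,C$ are positive constants.

| Radius | Whp not reconstructible if $d$ is at most | Whp reconstructible if $d$ is at least |
|---|---|---|
| $1$ | $\frac15(n\log n)^{1/2}$ [JKRS] | $n^{1/2}\log^C n$, with $p\le c_0$ [HT] |
| $2$ | $\frac13(n\log n)^{1/4}$ [JKRS] | $n^{1/4}\log^3 n$ [Ch, JKRS] |
| $3$ | $c\log^2n/(\log\log n)^3$ [JKRS] | $C\log^2n/(\log\log n)^3$ [JKRS] |
| $4\le r=o(\log n)$ | $c(\log n)/r$ [JKRS] | $C(\log n)/r$ [JKRS] |

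### New results

We close all four gaps. Define
$$d_1=\tfrac{\sqrt3}{2}(n\log n)^{1/2},\quad d_2=\tfrac{\sqrt3}{2}(n\log n)^{1/4},\quad d_3=\frac{9\log^2 n}{8(\log\log n)^3},\quad d_r=\frac{\log n}{2r-6}\ \ (r\ge4).$$

**Theorem 1.** *Fix $\varepsilon\in(0,1)$ and let $1\le r=r(n)=o(\log n)$.*

1. *If $p=\omega(n^{-1-1/(2r)})$ and $d\le(1-\varepsilon)d_r$, then whp $G$ is not $r$-reconstructible.*
2. *If $d\ge(1+\varepsilon)d_r$, with $p\le c_0$ when $r=1$, then whp $G$ is $r$-reconstructible.*

This covers every radius below the logarithmic regime of [DJM]. At the two smallest radii we obtain the exact limit law.

**Theorem 2.** *Let $r\in\{1,2\}$, $\mu=d^{2r}/n$ and $\xi=n^{r+1}p\,e^{-2r\mu}$. Suppose that*
$$\tfrac1{100}\log n\le\mu\le(\log n)^{O(1)}\tag{1}$$
*and $\xi\to\lambda\in[0,\infty]$. Then*
$$\mathbb P(G\text{ is }r\text{-reconstructible})\longrightarrow
\begin{cases}e^{\lambda/2}\sqrt{1-\lambda}&r=1,\ \lambda<1,\\ 0&r=1,\ \lambda\ge1,\\ e^{-\lambda/(16\pi)}&r=2.\end{cases}$$

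Explicitly, the windows are
$$np^2=\tfrac34\log n+\tfrac14\log\log n+t,\qquad n^3p^4=\tfrac9{16}\log n+\tfrac1{16}\log\log n+t,$$
with $\lambda=\frac{\sqrt3}2e^{-2rt}$. The proof also shows that, whp, reconstruction fails if and only if $G$ contains one of the explicit *switches* of Section 5.

The results in the table are used only for densities outside the gaps they leave. For $r\le2$ our results concern uniqueness, and we do not give an efficient algorithm.

### Method and credit

For $r\le2$ we first prove that two typical graphs with the same balls nearly coincide, and then analyse their difference. This plan appears in [HT] and [Ch]. In their ranges every edge lies on many short cycles. At the true threshold, polynomially many edges lie on none.

Our first step is a new sampling argument that works at this density and treats both radii at once. Our second step parallels [Ch, §4], but must accommodate edges on few cycles.

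Edge switches were used as obstructions in [JKRS]. For $r\ge3$ we refine the degree-profile method of [MR, GRS, JKRS] and the recovery of exceptional components in [DJM, JKRS]. The Chernoff, Harris and Janson inequalities and the method of moments can be found in [JŁR].

## 2. Mates

All graphs have vertex set $[n]$ and are identified with their edge sets. An *arc* is an ordered pair of adjacent vertices.

A *mate* of $G$ is a graph $H$ with $B_r^H(v)\cong B_r^G(v)$ for every $v$. If $G$ has no mate but itself, it is reconstructible. If $H$ is a mate, every isomorphism $G\to H$ fixes each vertex whose $r$-ball is unique in $G$.

The next lemma is a variant of a reduction in [Ch].

**Lemma 2.1.** *Let $\mathcal T$ be a set of graphs containing $G$ whp. Then whp, if $G$ has a mate other than itself, it has such a mate in $\mathcal T$.*

*Proof.* Choose $H$ uniformly from the other mates of $G$, and put $H=G$ if there are none. Being mates is an equivalence relation, and mates have equally many edges. Hence $H\sim G(n,p)$, so $H\in\mathcal T$ whp. ∎

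**Lemma 2.2.** *Let $uv,u'v'$ be disjoint edges and $G_0=G-uv-u'v'$. Suppose that in $G_0$:*

- *the distance from $\{u,u'\}$ to $\{v,v'\}$ exceeds $2r$;*
- *the distances from $u$ to $u'$ and from $v$ to $v'$ are at least $2r$;*
- *$B_{r-1}(u)\cong B_{r-1}(u')$ and $B_{r-1}(v)\cong B_{r-1}(v')$.*

*Then $H=G_0+uv'+u'v$ is a mate of $G$.*

*Proof.* If $w$ has $G_0$-distance at least $r$ from all four vertices, its ball is unchanged. Otherwise it has distance $i<r$ from one of them, say $u$, and distance greater than $r$ from the others. Then $B_r^G(w)$ consists of $B_r^{G_0}(w)$ and $B_{r-i-1}^{G_0}(v)$, joined by $uv$. Any overlap or further edge between these parts would give a $u$–$v$ path of length at most $2r$ in $G_0$. The same description holds in $H$ with $v'$ in place of $v$. ∎

## 3. Radii one and two: typical graphs

In Sections 3–5, $r\in\{1,2\}$ and (1) holds. Thus $d=n^{1/(2r)+o(1)}$. Put $m=nd$.

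In these sections a *cycle* has length $2r+1$, a *link* is a path of length $2r$, and a *span* is a path of length $2r-1$. For a pair $e$, let $\tau(e)$ be the number of links joining its ends. Let $\tau_W(e)$ count those with no interior vertex in $W$.

Put $\delta=10^{-4}$. An edge is *thin* if $\tau(e)\le\delta\mu$, and *thick* otherwise. The Chernoff bound gives
$$\mathbb P(\mathrm{Po}(\mu)\le2\delta\mu)\le e^{-0.998\mu}.\tag{2}$$

For $r=2$, call a vertex set $W$ *clean* if no triangle has exactly one vertex in $W$, and no two vertices of $W$ are joined by a path of length 2 or 3 with interior outside $W$. For $r=1$ every set is clean.

**Lemma 3.1.** *Let $|W|\le(\log n)^{O(1)}$, let $F$ be a set of pairs in $W$, and let $0\le t_e\le\mu$ for $e\in F$. Uniformly,*
$$\mathbb P\big(\tau_W(e)\le t_e\ \ \forall e\in F\big)\le(1+o(1))\prod_{e\in F}\mathbb P(\mathrm{Po}(\mu)\le t_e),$$
$$\mathbb P\big(W\text{ is clean},\ \tau_W(e)=0\ \ \forall e\in F\big)=(1+o(1))e^{-\mu|F|}.$$
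*These events are independent of $G[W]$. Both estimates remain true given $G[W]$ and any values in $[d-d^{2/3},d+d^{2/3}]$ for the degrees of the vertices of $W$.*

*Proof.* Apply Janson's inequality to the links counted by $\sum_e\tau_W(e)$. Their expected number is $\mu|F|-o(1)$. A second link sharing an edge with a given one has $i\le2r-1$ new edges and at most $i-1$ new interior vertices. The correlation term is therefore $(\log n)^{O(1)}d^{2r-1}/n=o(1)$. This proves the upper bound when every $t_e=0$.

In general, following Spencer [Sp], take a maximal family of these links with disjoint interiors. It contains $s_e\le t_e$ links for each $e$. The expected number of families with these sizes is at most $\prod_e\mu^{s_e}/s_e!$. Let $W'$ consist of $W$ and the vertices of the family. Maximality says that $\tau_{W'}(e)=0$ for all $e\in F$. This is independent of the presence of the family and has probability at most $(1+o(1))e^{-\mu|F|}$. Summing over the $s_e$ gives the first estimate.

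The lower bound in the second follows from Harris's inequality, since the expected number of violations of cleanliness is $o(1)$.

Under the conditioning, the vertices of $W$ have independent uniform neighbourhoods outside $W$, of sizes $d+O(d^{2/3})$. Ignoring pairs inside $W$, we can therefore sandwich $G$ between random graphs of densities $(1\pm d^{-1/4})p$, except with probability $e^{-\Omega(\sqrt d)}$. Both events are decreasing. The change of density alters the right-hand sides by a factor $1+o(1)$, and these are at least $\exp(-(\log n)^{O(1)})$. The conditional estimates follow. ∎

Call a graph *typical* if it has the following properties, with suitable fixed implied constants.

**(P1)** All degrees lie in $[d-d^{2/3},d+d^{2/3}]$. Every vertex set $U$ contains $O(p|U|^2+|U|\log n)$ edges. Any two vertices are joined by $O(1)$ paths of length less than $2r$, and by $O(\mu)$ links.

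**(P2)** Every vertex meets at most $d/\mu$ thin edges. Any two vertices are joined by $O(1)$ links containing a thin edge.

**(P3)** Let $D\subseteq G$ and $\beta>0$. Call a vertex *heavy* if it meets more than $\beta d$ edges of $D$. The number of cycles containing two edges of $D$ that do not meet at a heavy vertex is
$$O\big(\mu|D|(\beta+|D|/m+\mu^{-1/4})\big).$$

**(P4)** Let $J$ be any graph on $[n]$ with $j\ge1$ edges, and let $g_v:N_J(v)\to[n]$ be injections. Let $\mathcal P$ be the set of pairs $\{g_v(a),g_v(b)\}$ with $a,v,b$ consecutive on a cycle of $J$. If $|\mathcal P|\le j\mu^2$, the spans of $G$ joining pairs in $\mathcal P$ cover $O(j)$ edges in total.

**(P5)** Let $g:N(v)\to[n]$ move exactly $j\ge1$ points. Suppose that, for $1\le i\le t$, we have $a_i,b_i\in N(v)$ with $g(a_i)\ne a_i$, and two different spans in $G-v$: $P_i$ from $a_i$ to $b_i$, and $P_i'$ from $g(a_i)$ to $g(b_i)$. If the graphs $P_i\cup P_i'$ are pairwise edge-disjoint, then $t<30j$.

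**(P6)** Let $\mathcal R\subseteq[n]^2$ with $|\mathcal R|\le n\mu$. Suppose that $(a_i,z_i),(v_i,y_i)\in\mathcal R$ for $1\le i\le t$, and the $2t$ pairs $v_iz_i$, $a_iy_i$ are distinct edges. Then $t<m/\mu$.

We often use this consequence of (P1):

$(\ast)$ A vertex and an edge not containing it lie on $O(1)$ common cycles. Hence so do two distinct edges.

Indeed, the rest of such a cycle consists of two paths of length less than $2r$ with prescribed ends.

**Lemma 3.2.** *Whp $G$ is typical.*

*Proof.* **(P1).** The first two assertions follow from Chernoff and union bounds. The expected number of sets of $t$ internally disjoint paths of length $i$ between two given vertices is at most $(d^i/n)^t/t!$. This is $o(n^{-2})$ for some $t=O(1)$ if $i<2r$, and for some $t=O(\mu)$ if $i=2r$. By induction on $i$, each such path shares an interior vertex with only $O(1)$ others. The assertion follows.

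**(P2).** Let $t$ be a large constant. By Lemma 3.1 and (2), the expected number of $t$-tuples of distinct thin edges at $v$ is at most $2(de^{-\mu/2})^t$. So $v$ meets more than $d/\mu$ thin edges with probability at most $2(2\mu e^{-\mu/2})^t=o(1/n)$.

Similarly, the expected number of pairs joined by $t$ internally disjoint links, each containing a thin edge, is $O(n^2(2r\mu e^{-\mu/2})^t)=o(1)$. As in (P1), this suffices.

**(P3).** Say that cycles are *independent over* an edge set $D_0$ if each has exactly two edges in $D_0$ and no two share an edge outside $D_0$. Consider two situations:

- (a) $D_0$ is a star, and $M=d$;
- (b) $r=2$, the two $D_0$-edges of each cycle are disjoint, and $M=m$.

We claim that whp any $t$ cycles independent over $j$ edges, in either situation, satisfy
$$t=O(\mu j^2/M+j\log\mu).\tag{3}$$
The expected number of such configurations is at most
$$n(eM/j)^j\big(C\mu j^2/(Mt)\big)^t.$$
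Take $t=\lceil C'(\mu j^2/M+j\log\mu)\rceil$ with $C'$ large. If $j\ge M/\mu^2$, the bound is at most $n(e\mu^2)^je^{-t}\le ne^{-j}$. Otherwise $C\mu j^2/(Mt)\le(j/M)^{1/2}$, and the bound is at most $n(j/M)^{j\log\mu}\le nM^{-\log\mu}$. Summing over $j$ proves (3).

Now fix $D$. By $(\ast)$, a constant fraction of the cycles using two $D$-edges at $v$ are independent over the star of $D$ at $v$. Summing (3) over non-heavy $v$ gives $O(|D|(\beta\mu+\log\mu))$ such cycles.

Next let $N$ be the number of pairs of disjoint edges of $D$ lying on a common cycle, and choose one cycle for each pair. Form $D_0$ by keeping each edge of $D$ independently with probability $\theta=\mu^{-2/3}$.

Condition on keeping a particular pair. The other three edges of its cycle lie on the chosen cycles of $O(\mu)$ other pairs. By $(\ast)$, only $O(1)$ of those pairs share a member with ours. So the probability that one of the three edges is kept, or lies on the cycle of another kept pair, is $O(\theta+\mu\theta^2)=o(1)$.

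The kept pairs for which neither happens give cycles independent over $D_0$. Taking expectations in (3),
$$\theta^2N=O\big(\mu\theta^2|D|^2/m+\theta|D|\log\mu\big).$$
Together with $(\ast)$, this proves (P3).

**(P4) and (P5).** Fix a list of $t$ pairs. Consider the event that $G$ has maximum degree at most $2d$ and contains spans joining these pairs, each using an edge absent from the earlier spans. We claim that its probability is at most
$$q^t,\qquad\text{where }q=2^{2r-1}(2d)^{2r-2}p=O(\mu/d).\tag{4}$$
To see this, count the spans in order, giving weight $p$ to each new edge. Choose which edges of the next span are new, and cut the span at the first of them. That edge has weight $p$. Build the two remaining pieces from the prescribed ends. Each step has total weight at most $2d$, whether it uses an old edge or a new one. This proves (4).

Put $t=30j$. In (P4) there are at most $n^{4j}$ choices for $J$ and the maps $g_v$. Suppose the spans cover more than $3t$ edges. List them according to a fixed order on $\mathcal P$, and take the first $t$ that add a new edge. Their pairs form a multiset from $\mathcal P$. So the failure probability is at most
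$$n^{4j}\binom{\lfloor j\mu^2\rfloor+t}{t}q^t\le n^{4j}(C\mu^2q)^t\le n^{-2j}.$$

For (P5), condition on $N(v)$ and apply (4) in $G-v$ to $P_1,P_1',P_2,P_2',\dots$. There are at most $n^{2j}$ maps $g$, and at most $2dj$ possible pairs $(a_i,b_i)$. So the failure probability is at most
$$n^{2j+1}\binom{\lfloor 2dj\rfloor+t}{t}q^{2t}\le n^{3j}(Cdq^2)^t\le n^{-2j}.$$
In both cases sum over $j\ge1$.

**(P6).** Take $t=\lceil m/\mu\rceil$, so that $t\gg n\mu$. The failure probability is at most
$$n^{3n\mu}\big(e(n\mu p)^2/t\big)^t\le n^{3n\mu}(e\mu^3p)^t=o(1).\qquad∎$$

## 4. Rigidity

A *rooted cycle* is a sequence $(v,a_1,\dots,a_{2r})$ traversing a cycle. Its *first arc* is $(v,a_1)$ and its *far path* is the span $a_1\cdots a_{2r}$. The arc $(v,a)$ is the first arc of exactly $\tau(va)$ rooted cycles. Every cycle through $v$ lies in $B_r(v)$, so isomorphisms of balls preserve rooted cycles.

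**Lemma 4.1.** *Let $G,H$ be typical and let $f:B_r^G(v)\to B_r^H(v')$ be a rooted isomorphism. Let $\mathcal C$ be a set of rooted cycles $(v,a_1,\dots,a_{2r})$ of $G$ with $f(a_1)\ne a_1$, whose far paths lie in $H-v'$. If $f$ moves exactly $j$ of the vertices that are ends of these far paths, then $|\mathcal C|=O(j)$.*

*Proof.* Define $g$ on $N_H(v')$ by $g(f(a))=a$ for those $j$ vertices $a$, and as the identity elsewhere. For each far path $P$, both $f(P)$ and $P$ lie in $H-v'$, and $g$ maps the ends of $f(P)$ to those of $P$.

The two paths coincide only if $f$ interchanges their ends. By (P1) this accounts for $O(j)$ members of $\mathcal C$. By $(\ast)$ in $G$ and in $H$, each edge belongs to $O(1)$ of the graphs $P\cup f(P)$. So a constant fraction of the remaining graphs are pairwise edge-disjoint. Apply (P5) in $H$. ∎

**Corollary 4.2.** *For large $n$, the $r$-balls of a typical graph are pairwise non-isomorphic.*

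*Proof.* Suppose $f:B_r(v)\to B_r(v')$ is an isomorphism with $v\ne v'$. By (P1) and (P2), there are at least $d/2$ thick arcs $(v,a)$ with $a\notin N(v')\cup\{v'\}$. Each has $f(a)\ne a$. By $(\ast)$, each is the first arc of at least $\delta\mu-O(1)$ rooted cycles avoiding $v'$. Lemma 4.1 with $H=G$ gives $\mu d=O(d)$, a contradiction. ∎

**Theorem 4.3 (Rigidity).** *Let $n$ be large, let $G,H$ be typical mates, and let $f_v:B_r^G(v)\to B_r^H(v)$ be any rooted isomorphisms. Then $f_v(a)=a$ for every thick arc $(v,a)$ of $G$. In particular, every thick edge of $G$ belongs to $H$.*

*Proof.* Applying $f_v$ to the rooted cycles with root $v$ defines a bijection $\psi$ from the rooted cycles of $G$ to those of $H$. Put $\alpha=\mu^{-1/100}$ and $s=\alpha^{-5}=\mu^{1/20}$.

**Step 1: $|G\setminus H|=O(\alpha m)$.** We attach to each edge of $H$, and then to each vertex, a short list of its possible origins in $G$.

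*Edge lists.* The *sources* of an edge $e\in H$ are the rooted cycles $c$ of $G$ with $e\in\psi(c)$. Call $e$ *scattered* if it has at least $s$ pairwise edge-disjoint sources.

Let $J$ contain each edge of $G$ independently with probability $\alpha$. It has $O(\mu|J|)$ rooted cycles. Their images under $\psi$ cover only $O(|J|)$ edges of $H$. Indeed, (P4) in $H$ bounds the union of the far paths, and the other edges have the form $vf_v(a)$ with $va\in J$.

A scattered edge is covered with probability at least $1-(1-\alpha^5)^s\ge1/2$. Hence there are $O(\alpha m)$ scattered edges.

If $e$ is scattered, put $\Lambda(e)=\emptyset$. Otherwise let $\Lambda(e)$ be the union of a maximal edge-disjoint family of its sources. Then $|\Lambda(e)|\le5s$, and every source of a non-scattered $e$ contains an edge of $\Lambda(e)$. Call an edge of $G$ *popular* if it belongs to more than $s^2$ lists. There are $O(m/s)$ popular edges.

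*Vertex lists.* For each vertex $z$, let $D_z$ be the union of $\Lambda(e)$ over the edges $e$ of $H$ at $z$. Let $\Pi(z)$ be the set of vertices meeting more than $d/s^2$ edges of $D_z$. Then $|D_z|=O(sd)$ and $|\Pi(z)|=O(s^3)$.

We claim that all but $O(\alpha\mu m)$ rooted cycles $c=(v,a,\dots)$ of $G$ contain a vertex of $\Pi(f_v(a))$. Write $z=f_v(a)$, and let $e_1,e_2$ be the edges of $\psi(c)$ at $z$. Discard $c$ in the following cases.

- One of $e_1,e_2$ is scattered. This discards $O(\alpha\mu m)$ rooted cycles.
- The cycle $c$ contains a popular edge. This discards $O(\mu m/s)$.
- The set $\Lambda(e_1)\cap\Lambda(e_2)$ contains an unpopular edge. By $(\ast)$ in $H$, this discards $O(ms^4)$.

Every remaining $c$ contains two distinct edges of $D_z$. By (P3) with $\beta=s^{-2}$, for each $z$ only $O(\mu d/s)$ such cycles avoid $\Pi(z)$. Summing over $z$ proves the claim.

Consider a thick arc $(v,a)$, with $z=f_v(a)$. If $v,a\notin\Pi(z)$, then by $(\ast)$ only $O(s^3)=o(\mu)$ of its rooted cycles meet $\Pi(z)$. The claim therefore allows only $O(\alpha m)$ such arcs. Since $(v,z)$ determines the arc, only $O(ns^3)$ arcs have $v\in\Pi(z)$. There are also at most $m/\mu$ thin arcs. Thus all but $O(\alpha m)$ arcs satisfy
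$$(a,f_v(a))\in\mathcal R:=\{(b,z):b\in\Pi(z)\},\qquad\text{where }|\mathcal R|\le n\mu.\tag{5}$$

*Conclusion of Step 1.* Let $va\in G\setminus H$ be an edge whose two arcs both satisfy (5). Then $vf_v(a)$ and $af_a(v)$ are edges of $H$. They are distinct, because otherwise both would equal $va$. Each edge of $H$ arises in this way from at most two edges of $G$. So a third of these pairs of edges can be chosen pairwise disjoint, and (P6) in $H$ allows at most $3m/\mu$ such edges $va$. This completes Step 1.

**Step 2: no thick arc moves.** Let $D$ be the set of thick edges of $G$ not in $H$, and put $k=|D|=O(\alpha m)$. Let $X$ be the set of thick arcs $(v,a)$ with $f_v(a)\ne a$. It contains both arcs of each edge of $D$.

Among rooted cycles with first arc in $X$, only $O(|X|)$ contain a thin edge, by (P2). Those with no thin edge and no edge of $D$ in the far path have their far path in $H$. Lemma 4.1, applied at each root, shows that there are $O(|X|)$ of these too. Hence, for every $Y\subseteq X$,
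$$\delta\mu|Y|\le O(|X|)+N(Y),\tag{6}$$
where $N(Y)$ counts rooted cycles with first arc in $Y$ and an edge of $D$ in the far path. Since $N(X)=O(\mu k)$, taking $Y=X$ gives $|X|=O(k)$.

Put $\beta=\alpha^{1/3}$, and let $U$ be the set of vertices meeting more than $\beta d$ edges of $D$. Then $|U|\le2k/(\beta d)$. By (P1), the number of edges inside $U$ is
$$O\Big(\frac{k^2}{\beta^2m}+\frac{k\log n}{\beta d}\Big)=o(1)\,k.$$
So the set $Y$ of arcs $(v,a)$ with $va\in D$ and $a\notin U$ has size at least $k/2$.

An edge of a far path avoids the root $v$. It is therefore disjoint from $va$ or meets it at $a\notin U$. Thus (P3) gives $N(Y)=o(1)\,\mu k$, and (6) becomes
$$\delta\mu k/2\le O(k)+o(1)\,\mu k.$$
Hence $k=0$, and then $X=\emptyset$. ∎

## 5. The critical windows

A *$k$-trail* is a sequence $x_0,\dots,x_{2k}$ whose $2k$ pairs $x_ix_{i+1}$ are distinct. The pairs with $i$ even must be edges of $G$ (*red*), and the others must be non-edges (*blue*). If $r=2$, we also require $\deg x_i=\deg x_{i+2}$ throughout. The trail is *closed* if $x_0=x_{2k}$, which forces $k\ge2$.

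A *$k$-switch* is a closed $k$-trail on a set $W$ of $2k$ distinct vertices such that:

- $W$ is clean;
- $G[W]$ contains only the red edges;
- $\tau_W(e)=0$ for all $2k$ pairs of the trail.

For $r=2$ we allow only $k=2$. Let $X_k$ count $k$-switches, identifying the $2k$ sequences that give the same set of pairs.

If $W$ is clean and $G[W]$ is a matching, then no path of length at most $2r$ between vertices of $W$ has an interior vertex in $W$. So the pairs of a switch have no links at all.

Replacing the red pairs of a switch by its blue pairs gives a mate. For $r=1$ this is because degrees and triangles are unchanged. For $r=2$ it is Lemma 2.2. By Corollary 4.2, a typical graph containing a switch is not reconstructible.

### 5.1 Counting switches

Given $G[W]$, the degrees of the vertices in a bounded set $W$ are independent shifted binomials. Each takes any given value with probability $O(d^{-1/2})$. Two with the same shift agree with probability $(1+o(1))(4\pi d)^{-1/2}$, by the local limit theorem. Degrees outside the range in Lemma 3.1 have probability $e^{-n^{\Omega(1)}}$ and can be ignored. That lemma therefore gives
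$$\mathbb EX_k\sim\frac{n^{2k}p^ke^{-2k\mu}}{2k}=\frac{\xi^k}{2k}\quad(r=1),\qquad
\mathbb EX_2\sim\frac{n^4p^2e^{-4\mu}}{4\cdot4\pi d}=\frac{\xi}{16\pi}\quad(r=2).$$
Applied to the union of the vertex sets, it also shows that the expected number of tuples of vertex-disjoint switches of fixed lengths is asymptotic to the product of these means.

Now consider a bounded collection of distinct switches that are not pairwise vertex-disjoint, with $h$ vertices in total. Every vertex meets a red pair and a blue pair, and some vertex meets at least three pairs. So there are at least $h/2$ red pairs and at least $h+1$ pairs altogether. For $r=2$ there are also at least $h/2$ independent degree equalities. The expected number of such collections is
$$O\big(n^hp^{h/2}d^{-(r-1)h/4}e^{-\mu(h+1)}\big)=O\big(\xi^{h/(2r)}e^{-\mu}\big).\tag{7}$$

If $\lambda<\infty$, the method of moments now gives the following limits.

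- For $r=1$, the variables $X_2,\dots,X_K$ converge, for each fixed $K$, to independent Poisson variables with means $\lambda^k/(2k)$.
- For $r=2$, the variable $X_2$ converges to $\mathrm{Po}(\lambda/(16\pi))$.

If $\lambda=\infty$, then $\mathbb EX_2\asymp\xi^{2/r}\to\infty$, and (7) with $h\le7$ gives $\operatorname{Var}X_2=o((\mathbb EX_2)^2)$. So a switch exists whp. The same holds for $r=1$ and $1\le\lambda<\infty$, because $\sum\lambda^k/(2k)$ diverges. This proves Theorem 2 whenever the claimed limit is zero.

### 5.2 There are no other obstructions

From now on $\lambda<\infty$, with $\lambda<1$ if $r=1$. We show that whp a non-reconstructible $G$ contains a switch. By Lemmas 2.1 and 3.2, we may assume that $G$ is typical and has a typical mate $H\ne G$. Fix isomorphisms $f_v$ as in Theorem 4.3.

At each vertex, pair its edges in $G\setminus H$ with its edges in $H\setminus G$. For $r=2$, a ball determines the degrees of the root's neighbours, so we can make the other ends of paired edges have equal degrees. Following the pairings decomposes $G\triangle H$ into closed trails.

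**Radius one.** Let $uv\in G\triangle H$ and let $uwv$ be a link in $G$. The map $f_w$ cannot fix both $u$ and $v$. By Theorem 4.3, the link contains a thin edge.

Call a trail a *candidate* if every link of each of its pairs contains a thin edge. We have shown that $G$ has a closed candidate.

Put $L=\lceil\log^2n\rceil$. Fix a sequence with $2k\le2L$ distinct pairs and vertex set $W$. Let $Z$ be the set of vertices outside $W$ that are midpoints of links of these pairs. For a candidate in a typical graph, $|Z|=O(k)$ by (P2).

Specify the vertices of $Z$ and, for each, one link and a thin edge on it. The pairs of the trail have $\tau_{W\cup Z}=0$. By Lemma 3.1, the probability that the sequence is a candidate with $|Z|=j=O(k)$ is at most
$$(1+o(1))(pe^{-2\mu})^k(4k\mu e^{-\mu/2})^j.\tag{8}$$
Thus the expected number of candidate $L$-trails in a typical $G$ is $O(n\xi^L)=o(1)$.

A closed candidate with $k\le L$ that is not a switch has $Z\ne\emptyset$, a repeated vertex, or an extra edge inside $W$. These multiply the first-moment bound $\xi^k$ by $O(L\mu e^{-\mu/2})$, $O(L^2/n)$ and $O(L^2p)$ respectively. Their expected total number is $o(1)\sum_k\xi^k=o(1)$.

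So, whp, $G$ is reconstructible exactly when $X_2=\dots=X_L=0$. By (8), $\sum_{K<k\le L}\mathbb EX_k=O(\xi^K)$. Letting $K\to\infty$ in the Poisson limit gives
$$\mathbb P(G\text{ is 1-reconstructible})\to\exp\Big(-\sum_{k\ge2}\frac{\lambda^k}{2k}\Big)=e^{\lambda/2}\sqrt{1-\lambda}.$$

**Radius two.** Here $\mu\ge(\frac9{16}-o(1))\log n$, so the bound in (2) is at most $n^{-0.561}$.

By Theorem 4.3, the edges of $G\setminus H$ are thin in $G$, and those of $H\setminus G$ are thin in $H$. Every link of $G$ without a thin edge lies in $H$. By (P2), each pair in $G\triangle H$ therefore has at most $2\delta\mu$ links in $G$. Call a trail *weak* if all its pairs satisfy this bound.

For fixed $k$, Lemma 3.1 bounds the expected number of weak $k$-trails on $h$ distinct vertices by
$$O\big(n^hd^{-(h-2)/2}p^kn^{-1.122k}\big).$$
For closed trails $h\le2k$, and this is $O(dn^{-0.122k})$. For arbitrary trails it is $O(ndn^{-0.122k})$. Hence whp there is no weak 11-trail, and no weak closed $k$-trail with $3\le k\le10$. So $G\triangle H$ decomposes into weak closed 2-trails.

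The first-moment bound for these is at most $n^{0.01}$. Applying Lemma 3.1 to slightly larger configurations shows that whp every weak closed 2-trail, with vertex set $W$, has two further properties.

- **(a)** $W$ is clean and $G[W]$ has only the red edges. A violation multiplies the bound by $O(d^3/n)=n^{-1/4+o(1)}$.
- **(b)** If $y$ is an interior vertex of a link of one of its pairs, then no path of length 1 or 2 from $y$ ends with a thin edge having an endpoint outside $W$. Given (a), the link has its interior outside $W$. A violation therefore multiplies the bound by $O(\mu d^2n^{-0.561})\le n^{-0.06}$.

Take a 2-trail from $G\triangle H$, and suppose that one of its pairs has a link $y_0y_1y_2y_3y_4$ in $G$. By (b), all edges at $y_1,y_2,y_3$ are thick. By Theorem 4.3, these three vertices have the same neighbours in $G$ and $H$, and $f_{y_2}$ fixes $y_1$ and $y_3$. So $G$ and $H$ contain equally many spans from $y_1$ to $y_3$ avoiding $y_2$.

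The span $y_1y_0y_4y_3$ lies in exactly one of the two graphs. Hence a different span $y_1zz'y_3$ lies only in the other, and $zz'\in G\triangle H$. By symmetry assume $z\ne y_0$. Then $z\notin W$, because $W$ is clean. Since $z$ meets $G\triangle H$, it meets an edge of $G\setminus H$, which is thin. This contradicts (b) at $y_1$.

So the trail is a switch. Whp $G$ is reconstructible exactly when $X_2=0$, which completes the proof of Theorem 2. ∎

**Proof of Theorem 1 for $r\le2$.** The results in the table cover all densities outside (1). Within (1), $d\le(1-\varepsilon)d_r$ gives $\xi\to\infty$, and $d\ge(1+\varepsilon)d_r$ gives $\xi\to0$. Apply Theorem 2. ∎

## 6. Radii three and higher

By [JKRS] we may assume $d=\Theta(d_r)$. Thus $d\to\infty$ and $d\le\log^2n$. Passing to subsequences, we assume that $r$ is fixed or tends to infinity. Fix $\gamma>0$ small in terms of $\varepsilon$.

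Let $S(w)$ be the multiset of degrees of the neighbours of $w$, and put
$$\Phi=\tfrac13\sqrt d\,(\log d)^{3/2}.$$
If $d=\theta d_3$ with $\theta=\Theta(1)$, then $\Phi=(\sqrt\theta+o(1))\log n$. For every $r\ge3$, the threshold asymptotically solves $(2r-6)d+\Phi=\log n$.

### 6.1 Degree profiles and the core

The next lemma uses Poissonisation as in [DJM, §4.2].

**Lemma 6.1.** *Let $M$ be the multiset of $h$ independent $\mathrm{Bin}(n',p)$ variables, where $n-\sqrt n\le n'\le n$.*

- **(a)** *If $d\ge(\log n)^{1/4}$ and $\gamma d/2\le h\le\log^3n$, every value of $M$ has probability at most $e^{-(1-o(1))\Phi}$.*
- **(b)** *If $d\le(\log n)^{1/4}$ and $h\ge\exp((\log n)^{0.7})$, every value has probability at most $n^{-3}$.*
- **(c)** *There is a family $\mathcal S$ of at most $e^{(1+o(1))\Phi}$ multisets with the following property. Whp it contains the multiset of $\mathrm{Po}(d)$ many independent $\mathrm{Po}(d)$ variables, and every multiset obtained from this by deleting one element.*

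*Proof.* Let $\pi_i$ be the probability that one variable equals $i$. The multiplicities in $M$ are independent $\mathrm{Po}(h\pi_i)$ variables conditioned to sum to $h$. So every value of $M$ has probability at most
$$O(\sqrt h)\prod_i\min\{1,(h\pi_i)^{-1/2}\}.\tag{9}$$

Let $I$ be the set of integers $i=d+y\sqrt d$ with $|y|\le2\sqrt{\log d}$. For both the binomial and the Poisson law, Stirling's formula gives $\log(d\pi_i)=\frac12(\log d-y^2)+O(1)$ on $I$. Hence
$$\sum_{i\in I}\tfrac12\log^+(d\pi_i)=\frac{\sqrt d}{4}\int(\log d-y^2)_+\,dy+O(|I|)=(1+o(1))\Phi.\tag{10}$$
This proves (a).

In (b), every $i\le(\log n)^{0.6}$ has $\pi_i\ge e^{-2d}/i!\ge h^{-1/2}$. So (9) is $\exp(-\Omega((\log n)^{1.3}))$.

In (c) the multiplicities are independent $\mathrm{Po}(d\pi_i)$ variables. Whp they vanish outside $I$, and on $I$ they lie within $(1+\sqrt{d\pi_i})\log^2d$ of their means. Let $\mathcal S$ consist of the multisets obeying these bounds with tolerance increased by one. By (10), $\log|\mathcal S|\le(1+o(1))\Phi+O(|I|\log\log d)=(1+o(1))\Phi$. ∎

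Whp all degrees are at most $\log^3n$, and every ball of radius $(\log n)^{0.8}$ contains at most one cycle of any length. Indeed, two cycles in such a ball give a connected subgraph with $s\le5(\log n)^{0.8}$ vertices and $s+1$ edges. The expected number of these is at most $\sum_ss^2(ed)^sp=o(1)$.

We use the following *exploration to depth $j$* from a set $W$ of at most four vertices, where $j\le\lceil(\log n)^{0.7}\rceil$. Reveal all pairs meeting a vertex within distance $j$ of $W$. This determines the set $Z$ of vertices within distance $j+1$. Also reveal $G[Z]$.

Given this information, the vertices at distance $j+1$ have independent $\mathrm{Bin}(n-|Z|,p)$ numbers of further neighbours. By the preceding paragraph, we need only consider outcomes in which the revealed degrees are at most $\log^3n$ and $G[Z]$ has at most $|Z|$ edges. Then $|Z|=n^{o(1)}$, and at most $|W|$ edges of $G[Z]$ lie outside a breadth-first forest rooted at $W$.

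Let $k=\lceil\gamma d\rceil$ and let $K$ be the $k$-core of $G$. Put $R=j+2$, where
$$j=\begin{cases}1&d\ge(\log n)^{3/4},\\4&(\log n)^{1/4}\le d<(\log n)^{3/4},\\ \lceil(\log n)^{0.7}\rceil&d<(\log n)^{1/4}.\end{cases}$$
If $r$ is fixed, then $R=3$. If $r\to\infty$, then $R=o(r)$, because $r\asymp(\log n)/d$.

**Lemma 6.2.** *Whp every vertex of $K$ has an $R$-ball that is unique in $G$.*

*Proof.* Fix $x\ne y$ and explore to depth $j$ from $\{x,y\}$. A *branch* is a child of $x$ together with its descendants in the forest. Call it *free* if it contains no end of a non-forest edge of $G[Z]$. Let $A$ be the set of depth-$j$ vertices in free branches that have at least $k-1$ children.

If $x\in K$, then at least $k-6$ free branches start in $K$. In a free branch, a vertex of $K$ at depth at most $j$ has at least $k-1$ children in $K$. So we need only consider outcomes with $|A|\ge(k-6)^j$.

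Condition also on the degrees of all vertices of $Z$ except the children of $A$. A path of length at most $j+1$ from $y$ stays in $Z$ and can enter a free branch only through $x$. So it cannot reach those children. We therefore know the degrees of all vertices within distance $j+1$ of $y$.

Suppose that $B_R(x)\cong B_R(y)$. Then each $S(w)$ with $w\in A$ equals $S(w')$ for some $w'$ at distance $j$ from $y$. When $j\le4$, Lemma 6.1(a) bounds the probability of this by
$$\big((\log n)^{12}e^{-\Phi/2}\big)^{|A|}\le\exp(-\Omega(d^{\,j+1/2}))\le n^{-3}.$$
In the remaining case, comparing the degrees at distance $j+1$ from $x$ and from $y$ prescribes the degree multiset of the children of $A$. There are at least $e^j$ such children, so Lemma 6.1(b) gives the same bound. Sum over $x,y$. ∎

**Lemma 6.3.** *Whp every component of $G-K$ has fewer than $(1+\varepsilon/2)(\log n)/d$ vertices.*

*Proof.* The core is obtained by repeatedly deleting a vertex with fewer than $k$ remaining neighbours. So a component of $G-K$ with $s$ vertices meets at most $\gamma ds$ edges of $G$.

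Choose its vertex set and a spanning tree. At least $s(n-s/2-2)$ other pairs meet this set. By the Chernoff bound, the expected number of such components is at most $n(ed)^se^{-(1-\varepsilon/5)ds}$ for $s\le\gamma n$, and at most $n(ed)^se^{-ds/4}$ for larger $s$. Since $d\to\infty$, the sum over $s\ge(1+\varepsilon/2)(\log n)/d$ is $o(1)$. ∎

### 6.2 Reconstruction when $d\ge(1+\varepsilon)d_r$

**Radius three.** Give each arc $(u,v)$ the label $(S(u),S(v))$, which is visible in $B_3(u)$. We show that whp all labels are distinct.

Here all degrees are $(1+o(1))d$ whp. Explore to depth 0 from the set $W$ of ends of two distinct arcs. Each $w\in W$ has at least $d/2$ children with no other neighbour in $Z$. Condition on the degrees of all other vertices of $Z$. The multisets $S(w)$, $w\in W$, are then independent. By Lemma 6.1(a), each takes any given value with probability at most $\kappa=n^{-1-\varepsilon/3}$.

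Separating disjoint arcs from intersecting ones, the probability of a repeated label is at most
$$O(n^2d^2\kappa^2+nd^2\kappa)+o(1)=o(1).$$
When the labels are distinct, $u$ and $v$ are adjacent exactly when $u$ has some label $(S_1,S_2)$ and $v$ has the label $(S_2,S_1)$. The same rule holds in every mate, so the only mate of $G$ is $G$.

**Radius at least four.** Call a vertex *named* if its $R$-ball is unique, and use that ball as its name. A *cluster* is a component of the graph induced by the unnamed vertices.

By Lemmas 6.2 and 6.3, whp every cluster has fewer than $\frac{1+\varepsilon/2}{1+\varepsilon}(2r-6)$ vertices. Whether $r$ is fixed or grows, it therefore has at most $2(r-R)-1$ vertices. So it has a *centre*: a vertex from which all its other vertices are at distance at most $r-R-1$ within the cluster.

The deck lists the names, and $B_r(z)$ shows the $R$-balls of all vertices within distance $r-R$ of $z$. If $z$ is named, we can read off its named neighbours. If $z$ is unnamed, we can tell whether it is a centre. If it is, we can read off its cluster and all edges from the cluster to named vertices, up to relabelling the cluster.

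The multiplicity of each such attached cluster is the number of balls reporting it, divided by its number of centres. In any graph with the same deck, this procedure finds the same clusters, and they account for all unnamed vertices. That graph is therefore isomorphic to $G$.

### 6.3 Non-reconstruction when $d\le(1-\varepsilon)d_r$

**Growing radius.** Let $X$ count components that are paths on $2r+1$ vertices. Then
$$\mathbb EX\sim\tfrac12nd^{2r}e^{-(2r+1)d}\ge n^{\varepsilon/2}.$$
Distinct components are disjoint, so the same calculation gives $\mathbb E[X(X-1)]\sim(\mathbb EX)^2$. Hence whp $X\ge2$. As observed in [JKRS], replacing two such components by paths on $2r$ and $2r+2$ vertices preserves the deck. It changes the isomorphism class.

**Fixed radius $r\ge3$.** Put $h=2r-5$. A *gadget* is a path $x_0\cdots x_h$ such that:

- its interior vertices have degree 2, and its ends have degree at least $d/2$;
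- for each end, the multiset of values $\deg w-1$, over its neighbours $w$ off the path, lies in $\mathcal S$.

Its *type* is the ordered pair of these two multisets. There are at most $e^{(2+o(1))\Phi}$ types.

In a Galton–Watson tree with $\mathrm{Po}(d)$ offspring, start at the root and repeatedly take the first child. Let $q_\sigma$ be the probability that this gives a gadget of type $\sigma$, and that the tree has fewer than $n^{\gamma/3}$ vertices up to depth $10r$. By Lemma 6.1(c) and Markov's inequality,
$$\sum_\sigma q_\sigma\sim(de^{-d})^{2r-6}.$$

Run $N=\lfloor n^{1-\gamma}\rfloor$ trials in $G$. Each trial starts at an undiscovered vertex and builds a breadth-first tree of depth $10r$, revealing one pair at a time. Abandon the trial if it discovers $n^{\gamma/3}$ vertices or finds a new edge to a previously discovered vertex.

Only $O(n^{1-2\gamma/3})$ vertices are ever discovered. So, given the past, an explored vertex has exactly $b<n^{\gamma/3}$ undiscovered neighbours and no other new edges with probability
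$$\big(1+O((b+d)n^{-2\gamma/3})\big)\,e^{-d}d^b/b!.$$
Multiplying over a tree, each trial yields type $\sigma$ with conditional probability at least $q_\sigma/2$. By randomly discarding some successes, we may make the trials independent, with exactly these probabilities.

Let $Y$ count pairs of trials that yield the same type. Since $(2r-6)d+\Phi\le(1-\varepsilon/3)\log n$, the Cauchy–Schwarz inequality gives
$$\mathbb EY\asymp N^2\sum_\sigma q_\sigma^2\ge N^2e^{-2(2r-6)d-(2+o(1))\Phi}\to\infty.$$
Moreover,
$$\operatorname{Var}Y\le\mathbb EY+N^3\sum_\sigma q_\sigma^3=O\big((\mathbb EY)^{3/2}\big).$$
So whp two trials produce gadgets $x_0\cdots x_h$ and $x_0'\cdots x_h'$ of the same type.

Their middle edges $x_{r-3}x_{r-2}$ and $x'_{r-3}x'_{r-2}$ satisfy the hypotheses of Lemma 2.2. The types determine the required $(r-1)$-balls, and the disjoint explored trees give the distance conditions. Let $H$ be the resulting mate.

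Since $d=\Omega(\log n)$, Lemma 6.3 shows that the components of $G-K$ have bounded size. Every vertex outside $K$ therefore has degree at most $k+O(1)<d/2$, so $x_0,x_h\in K$. By Lemma 6.2, any isomorphism $G\to H$ must fix both. But their distance is $h$ in $G$ and larger in $H$. Hence $H\not\cong G$, which completes the proof of Theorem 1. ∎

## References

- **[Ch]** Y. Chen, *The second reconstruction transition for random graphs from 2-neighborhoods*, arXiv:2611.07890 (2026).
- **[DJM]** J. Ding, Y. Jiang and H. Ma, *Shotgun threshold for sparse Erdős–Rényi graphs*, arXiv:2208.09876 (2022).
- **[GM]** J. Gaudio and E. Mossel, *Shotgun assembly of Erdős–Rényi random graphs*, Electron. Commun. Probab. 27 (2022), no. 5.
- **[GRS]** J. Gaudio, M. Z. Rácz and A. Sridhar, *Average-case and smoothed analysis of graph isomorphism*, arXiv:2211.16454.
- **[HT]** H. Huang and K. Tikhomirov, *Shotgun assembly of unlabeled Erdős–Rényi graphs*, Probab. Theory Related Fields (2025); arXiv:2108.09636.
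- **[JKRS]** T. Johnston, G. Kronenberg, A. Roberts and A. Scott, *Shotgun assembly of random graphs*, Probab. Theory Related Fields (2025); arXiv:2211.14218.
- **[JŁR]** S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
- **[MR]** E. Mossel and N. Ross, *Shotgun assembly of labeled graphs*, IEEE Trans. Netw. Sci. Eng. 6 (2019), 145–157.
- **[Sp]** J. Spencer, *Counting extensions*, J. Combin. Theory Ser. A 55 (1990), 247–255.
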